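\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title{Sets with short line intersections\\ and the Kurz--Mishkin conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace*{-8mm}
{\small\noindent
\textbf{Keywords:} excluded distances, isodiametric inequality, geometric tomography\\
\textbf{MSC:} 52C10, 52A40, 52A39}

\noindent\rule{\textwidth}{0.3mm}
\begin{abstract}
\noindent
Kurz and Mishkin determined the supremum of the volumes of open sets in $\R^d$ that have $n$ connected components and avoid integral distances. They conjectured that the answer stays the same if one only requires the components to have diameter at most $1$ and every line to meet the set in total length at most $1$. We prove this conjecture for all $d,n\ge2$. The bound holds for every Borel set that can be covered by $n$ sets of diameter at most $1$. We also find the exact answer when the bound $1$ on the line intersections is replaced by any larger number. The main step is an isodiametric inequality for the part of a convex body outside a circular cylinder.
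\end{abstract}
\noindent\rule{\textwidth}{0.3mm}

\section{Introduction}

How large can a set be if it consists of $n$ pieces of diameter at most $1$ and no line meets it in total length more than $1$? This question comes from the study of excluded distances. If an open set $\mathcal P\subset\R^d$ contains no two points whose distance is a positive integer, then
\begin{itemize}
\item[(a)] each connected component of $\mathcal P$ has diameter at most $1$, and
\item[(b)] $\lambda_1(\mathcal P\cap\mathcal L)\le1$ for every line $\mathcal L$,
\end{itemize}
where $\lambda_k$ is the $k$-dimensional Lebesgue measure. Following Kurz and Mishkin \cite{KM}, let $f_d(n)$ be the supremum of the volumes of open sets with $n$ components that avoid integral distances, and let $l_d(n)\ge f_d(n)$ be the supremum under (a) and (b) alone. Let $S_d(w)$ be the central slice of width $w$ of an open ball $B_d$ of diameter $1$, and put $S_d=S_d(\frac12)$. The main theorem of \cite{KM} states that $f_d(n)=n\lambda_d(S_d)$ for $d,n\ge2$. Conjecture~1 of that paper is the stronger assertion
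\begin{equation}\label{eq_conj}
 l_d(n)=n\lambda_d(S_d)\qquad\text{for all }d,n\ge2.
\end{equation}

The conjecture is repeated, for more general norms, in \cite{KM2}. To our knowledge it has not been settled for any pair $d,n\ge 2$. Besides the trivial bound $n\lambda_d(B_d)$, the estimates
$$
 l_2(n)\le\frac n2\qquad\text{and}\qquad l_d(n)\le\frac n2\,\lambda_{d-1}(B_{d-1})\Bigl(\frac{2d}{d+1}\Bigr)^{(d-1)/2}
$$
follow from \cite{KM}. They leave $l_2(n)/n$ between about $0.478$ and $0.5$, and $l_3(n)/n$ between about $0.360$ and $0.524$. For the related problem in which the set is confined to a large ball and the number of components is free, see e.g.\ \cite{GM}.

Here we prove (\ref{eq_conj}). More generally, let $l_d(n,a)$ be defined like $l_d(n)$, with the bound $1$ in (b) replaced by $a$. We show that
$$
 l_d(n,a)=n\lambda_d\bigl(S_d(a/2)\bigr)\qquad\text{for }d,n\ge2\text{ and }\min\Bigl\{1,\sqrt{\tfrac{12}{d+2}}\Bigr\}\le a<2,
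$$
and for all $0<a<2$ in the plane. For $a\ge2$ the answer is plainly $n\lambda_d(B_d)$. Our upper bound requires neither openness nor connectedness.

The argument for $f_d(n)$ in \cite{KM} places two components in parallel slabs of total width at most $1$ and applies an inequality from \cite{HSS} between volume, diameter and width. Under (a) and (b) such slabs need not exist. In fact, we construct nearly extremal sets all of whose components have width close to $1$. We start instead from the device behind the above estimates for $l_d(n)$ in \cite{KM}, which is to fill a cylinder with parallel lines. Our cylinder is too narrow to enclose the components, and the work lies in a sharp bound for the volume that sticks out.

Section~\ref{sec_obs} fixes the notation, lists the classical tools, and shows that one cylinder can be placed almost optimally for two convex bodies at once. Section~\ref{sec_shells} gives the lower bound. In Section~\ref{sec_bounds} we prove the cylinder inequality, separately for the plane, for high dimensions and for $3\le d\le7$, and then deduce the main theorem in Subsection~\ref{subsec_exact}. Section~\ref{sec_concl} says what remains open. Two one-variable computations are carried out in the Appendix.

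\section{Notation and general observations}\label{sec_obs}

A convex body is a compact convex set with non-empty interior, and $h_Q$ is the support function of $Q$. We write $U_k$ for the closed ball of \emph{radius} $1$ about the origin of $\R^k$, $\kappa_k$ for its volume and $\Sp^{k-1}$ for its boundary. Throughout, $m=d-1$. The mean value over $\Sp^{m-1}$ is denoted by $\E$ and the spherical gradient by $\nabla$. We put $x_+=\max\{x,0\}$.

It is convenient to dilate all sets by the factor $2$. Given $0<a<2$, we set
$$
 \tau=\frac a2,\qquad\rho(t)=\sqrt{1-t^2},\qquad r=\rho(\tau),\qquad V(x)=\int_0^1\bigl(\rho(t)^m-x^m\bigr)_+\,dt .
$$
After the dilation the pieces have diameter at most $2$, and line intersections have length at most $4\tau$. For $e\in\Sp^{d-1}$ and $c\in\R^d$, let $Z(e,c)$ be the closed solid cylinder with radius $r$ and axis $c+\R e$. Then
\begin{equation}\label{eq_slice}
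 \lambda_d\bigl(U_d\setminus Z(e,0)\bigr)=2\kappa_mV(r),\qquad
 2^d\lambda_d\bigl(S_d(a/2)\bigr)=2\kappa_m\bigl(\tau r^m+V(r)\bigr).
\end{equation}

We use the following known results.
\begin{itemize}
\item[(T1)] \emph{The Pr\'ekopa--Leindler and Borell--Brascamp--Lieb inequalities}, see \cite{Gardner}. A measure $\nu$ with log-concave density satisfies $\nu(\frac12(X+Y))^2\ge\nu(X)\nu(Y)$ for convex sets $X,Y$. Further, let $N>1$, and let $f_0,f_1,f_2\ge0$ be integrable on $\R$ with $\int f_1,\int f_2>0$. Put $p=1/(N-1)$. If $f_1(x)^p+f_2(x')^p\le2f_0(\frac{x+x'}2)^p$ whenever $f_1(x)f_2(x')>0$, then $(\int f_1)^{1/N}+(\int f_2)^{1/N}\le2(\int f_0)^{1/N}$.

\item[(T2)] \emph{The Blaschke--Santal\'o inequality for non-convex sets}, see \cite{Lutwak,Lehec}. If $M\subset\R^m$ is bounded and measurable, has positive measure and has its centroid at $0$, then $\lambda_m(M)\lambda_m(M^\circ)\le\kappa_m^2$, where $M^\circ=\{y:\langle x,y\rangle\le1\text{ for all }x\in M\}$. In this generality it follows from the classical inequality for the convex body $M^\circ$. Indeed, if $z$ is the Santal\'o point of $M^\circ$, then $\lambda_m((M^\circ-z)^\circ)=\int_{\conv M}(1-\langle x,z\rangle)^{-m-1}dx\ge\lambda_m(M)$ by Jensen's inequality.

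\item[(T3)] \emph{Mixed volumes}, see \cite{Schneider,Groemer}. For a convex body $Q\subset\R^m$, $m\ge2$, let $\kappa_mv_j$ be the mixed volume of $j$ copies of $Q$ and $m-j$ copies of $U_m$. Then $v_0=1$, $v_m=\lambda_m(Q)/\kappa_m$, and
$$
 v_1=\E h_Q,\qquad v_2=\E h_Q^2-\frac1{m-1}\E|\nabla h_Q|^2 .
$$
Mixed volumes are monotone under inclusion, and the Alexandrov--Fenchel inequality gives $v_j^2\ge v_{j-1}v_{j+1}$.

\item[(T4)] \emph{The Poincar\'e inequality}, see \cite{Groemer}. Let $m\ge2$, and let $u$ be an odd Lipschitz function on $\Sp^{m-1}$ with $\E[u(\omega)\omega]=0$. Then $\E|\nabla u|^2\ge3(m+1)\E u^2$, because $u$ involves only spherical harmonics of degrees $k\ge3$, whose eigenvalues are $k(k+m-2)$.

\item[(T5)] \emph{Brouwer's theorem.} A continuous map $b:\R^m\to\R^m$ with $\langle b(c),c\rangle\le0$ for all sufficiently large $|c|$ has a zero.
\end{itemize}

Our first observation reduces a problem on two bodies to a problem on one.

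\begin{lemma}\label{lem_common}
Let $K_1,K_2\subset\R^d$ be convex bodies, $d\ge2$, and let $\varepsilon>0$. Then there is a cylinder $Z=Z(e,c_0)$ such that
$$
 \lambda_d(K_i\setminus Z)<\min_{c\in\R^d}\lambda_d\bigl(K_i\setminus Z(e,c)\bigr)+\varepsilon\qquad\text{for }i=1,2.
$$
\end{lemma}
\begin{proof}
The function $F_i(e,c)=\lambda_d(K_i\cap Z(e,c))$ is continuous, and even in $e$. Its maximum over $c$ is attained in the compact set $K_i+rU_d$, so this maximum depends continuously on $e$. Let $C_i(e)$ be the set of those $c$ for which $F_i(e,c)$ falls short of the maximum by less than $\varepsilon$. This set is non-empty, and it is convex by the Brunn--Minkowski inequality.

The sets $\{e:c\in C_i(e)\}$, $c\in\R^d$, form an open cover of the projective space $\Sp^{d-1}/\{\pm1\}$. Take a finite subcover and average the corresponding points $c$ with a subordinate partition of unity. This gives a continuous even map $c_i:\Sp^{d-1}\to\R^d$ with $c_i(e)\in C_i(e)$.

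Suppose that $v(e)=c_1(e)-c_2(e)\notin\R e$ for all $e$. Then the self-map $v/|v|$ of $\Sp^{d-1}$ sends no point to its antipode. So it is homotopic to the identity and has degree $1$. But an even self-map of a sphere has even degree. Hence $v(e)\in\R e$ for some $e$, and $Z=Z(e,c_1(e))=Z(e,c_2(e))$ is as required.
\end{proof}

\section{Unions of spherical shells}\label{sec_shells}

For $a=1$ the lower bound is due to Kurz and Mishkin \cite{KM}, who use slices lying far apart. A slice has chords of length close to $1$, so for $a<1$ other shapes are needed. The following construction, based on the inversion of the Abel transform, works for every $a$.

\begin{lemma}\label{lem_lower}
$l_d(n,a)\ge n\lambda_d(S_d(a/2))$ for all $d,n\ge2$ and $0<a<2$.
\end{lemma}
\begin{proof}
For $0\le s<1$ put
$$
 F(s)=\frac2\pi\int_{\max\{r,s\}}^1\frac{p\,dp}{\sqrt{(1-p^2)(p^2-s^2)}} .
$$
With lower limit $s$ the integral equals $\pi/2$, so $0<F\le1$. Consider a line at distance $\delta\le1$ from the origin. If $p>\delta$, the integral of $(p^2-|x|^2)^{-1/2}$ over the part of the line with $|x|<p$ equals $\pi$. Hence the integral of $F(|x|)$ over the part with $|x|<1$ equals $2\min\{\tau,\rho(\delta)\}$. Integrating over parallel lines we get $\int_{|x|<1}F(|x|)\,dx=2^d\lambda_d(S_d(a/2))$.

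In each interval $(\frac jk,\frac{j+1}k)$, $0\le j<k$, choose an open subinterval of length $\int_{j/k}^{(j+1)/k}F$, and let $I_k$ be the union of these. As $k\to\infty$ we have $\int_{I_k}\psi\to\int_0^1F\psi$ for continuous $\psi$, hence for all $\psi\in L^1(0,1)$, and uniformly on compact subsets of $L^1(0,1)$. The set $\mathcal A_k=\{x:|x|\in I_k\}$ meets our line in length $\int_{I_k}\psi_\delta$, where $\psi_\delta(s)=2s(s^2-\delta^2)^{-1/2}$ for $s>\delta$ and $\psi_\delta(s)=0$ otherwise. By Scheff\'e's lemma, $\delta\mapsto\psi_\delta$ is continuous from $[0,1]$ to $L^1(0,1)$. Thus all line intersections of $\mathcal A_k$ have length at most $2\tau+o(1)$, uniformly, and $\lambda_d(\mathcal A_k)\to2^d\lambda_d(S_d(a/2))$.

To connect the shells, add all points $x$ with $|x|<1$ whose distance from a fixed circle of radius $\frac12$ through the origin is less than $\eta$. These points lie in a shell with radii $\frac12\pm\eta$, so they contribute at most $2\sqrt{2\eta}$ to any line intersection. Now scale by a factor slightly below $\frac12$. We obtain a connected open subset of $B_d$ whose line intersections have length at most $a/2$ and whose volume is as close to $\lambda_d(S_d(a/2))$ as we wish. As in \cite{KM}, place $n$ copies at vertices of a regular polygon so large that they are disjoint and no line meets three of them.
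\end{proof}

\section{A cylinder inequality and the exact value of $l_d(n)$}\label{sec_bounds}

The upper bound rests on the following isodiametric inequality.

\begin{theorem}\label{thm_cyl}
Let $d\ge2$ and $0<\tau<1$. Assume that $d=2$, or $\tau\ge\frac12$, or $\tau^2\ge\frac3{d+2}$. Then for every convex body $K\subset\R^d$ of diameter at most $2$ and every $e\in\Sp^{d-1}$ there is a point $c$ with
\begin{equation}\label{eq_cyl}
 \lambda_d\bigl(K\setminus Z(e,c)\bigr)\le\lambda_d\bigl(U_d\setminus Z(e,0)\bigr)=2\kappa_mV(r).
\end{equation}
\end{theorem}

We prove it in the next three subsections, in the following setting. Write $\R^d=\R^m\times\R$ with $e=(0,1)$, and put $Z_c=Z(e,(c,0))$ for $c\in\R^m$. Steiner symmetrization in the direction $e$ preserves convexity and all the volumes $\lambda_d(K\setminus Z_c)$, and it does not increase the diameter. So we may assume that $K$ is symmetric about $\R^m\times\{0\}$. The sections $P_t=\{x:(x,t)\in K\}$ then decrease for $t\ge0$ and are empty for $t>1$. Comparing the points $(x,t)$ and $(x',-t')$ of $K$ gives
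\begin{equation}\label{eq_diam}
 |x-x'|\le2\rho\Bigl(\frac{t+t'}2\Bigr)\qquad\text{for }x\in P_t,\ x'\in P_{t'},\ t,t'\ge0.
\end{equation}
We fix $R$ with $P_0\subset RU_m$.

\subsection{The plane}

\begin{lemma}\label{lem_plane}
If $d=2$, then (\ref{eq_cyl}) holds for the midpoint $c$ of the interval $P_0$.
\end{lemma}
\begin{proof}
Let $P_0=[c-\beta,c+\beta]$, where $\beta\le1$, and let $2f(x)$ be the length of the vertical chord of $K$ through $(c+x,0)$. The bound on the diameter gives $f(x)+f(-x)\le2\rho(x)$ for $0\le x\le\beta$. So the area of $K\setminus Z_c$ is at most $4\int_r^1\rho$, which is the area of $U_2\setminus Z_0$.
\end{proof}

\subsection{High dimensions}

Here we replace $K\setminus Z_c$ by a star-shaped set in $\R^m$. This is modelled on the way in which Ball, and Fradelizi and Meyer, derive functional forms of the Blaschke--Santal\'o inequality, see \cite{FM}. Put
$$
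 J(\tau)=\int_0^1\Bigl(1+\frac{\tau^2}{1-\tau^2}(1-x^2)\Bigr)^{m/2}dx .
$$

\begin{lemma}\label{lem_high}
If $m\ge2$ and $J(\tau)\ge2$, then (\ref{eq_cyl}) holds for some $c$.
\end{lemma}
\begin{proof}
For $0<x<1$ we have $V(x)=x^m\rho(x)\bigl(J(\rho(x))-1\bigr)$ and $V'(x)=-mx^{m-1}\rho(x)$. Since $J$ is increasing, it follows that $x^mV(x)$ is non-decreasing on $(0,r]$. Hence
\begin{equation}\label{eq_scale}
 V(\gamma r)\le\gamma^{-m}V(r)\qquad\text{for }0<\gamma\le1.
\end{equation}
Let $\nu$ be the measure with the log-concave density $ms^{m-1}$ on the half-plane $\{(s,t):s>0\}$. For $\omega\in\Sp^{m-1}$ define
$$
 H_c(\omega)=\{(s,t):s>r,\ t>0,\ c+s\omega\in P_t\},\qquad w_c(\omega)=\nu\bigl(H_c(\omega)\bigr)/V(r).
$$
In polar coordinates, $\lambda_d(K\setminus Z_c)=2\kappa_mV(r)\,\E w_c$. So we need a point $c$ with $\E w_c\le1$.

The functions $w_c$ are uniformly bounded for bounded $c$. They depend continuously on $c$ in $L^1(\Sp^{m-1})$, because translation is continuous in $L^1(\R^d)$. Thus $b(c)=\E[w_c(\omega)^{(m+1)/m}\omega]$ is continuous. If $|c|>R$, then $w_c(\omega)>0$ forces $\langle\omega,c\rangle<0$. By (T5) we can fix $c$ with $b(c)=0$. We may assume $\E w_c>0$. Then the set
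$$
 M=\{s\omega:\omega\in\Sp^{m-1},\ 0\le s\le w_c(\omega)^{1/m}\}
$$
has volume $\kappa_m\E w_c$ and centroid $0$.

Let $\langle\omega,\omega'\rangle>0$, and let $\gamma$ be the cosine of half the angle between $\omega$ and $\omega'$. For $(s,t)\in H_c(\omega)$ and $(s',t')\in H_c(-\omega')$, Inequality~(\ref{eq_diam}) gives
$$
 \gamma(s+s')\le|s\omega+s'\omega'|\le2\rho\Bigl(\frac{t+t'}2\Bigr).
$$
So the midpoint of these two points lies in $\{(s,t):s>r,\ 0<t\le1,\ \gamma s\le\rho(t)\}$, a set of $\nu$-measure $\gamma^{-m}V(\gamma r)$. By (T1) and (\ref{eq_scale}),
$$
 \bigl(w_c(\omega)w_c(-\omega')\bigr)^{1/m}\le\gamma^{-4}=\frac4{(1+\langle\omega,\omega'\rangle)^2}\le\frac1{\langle\omega,\omega'\rangle}.
$$
This means that $-M\subset M^\circ$. Now (T2) yields $\lambda_m(M)\le\kappa_m$, that is, $\E w_c\le1$.
\end{proof}

If $m\ge2$ and $\tau^2\ge\frac3{d+2}=\frac3{m+3}$, then Bernoulli's inequality gives $J(\tau)\ge1+\frac m2\cdot\frac3m\cdot\frac23=2$. If $m\ge7$ and $\tau\ge\frac12$, we apply $(1+y)^{7/2}\ge1+\frac72y+\frac{35}8y^2$ with $y=\frac13(1-x^2)$ and get $J(\tau)\ge1+\frac79+\frac7{27}>2$. So only the case $2\le m\le6$, $\tau\ge\frac12$ of Theorem~\ref{thm_cyl} remains.

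\subsection{Dimensions three to seven}\label{subsec_low}

In this subsection $2\le m\le6$ and $\frac12\le\tau<1$. The idea is as follows. The body $K$ can gain volume outside the cylinder only by protruding unequally in opposite directions. An unequal protrusion makes the support functions of the sections oscillate, and this costs volume. For a suitable $c$, (T4) shows that the cost is at least the gain. We put
$$
 \theta=\frac{m-1}m,\qquad\Psi(x)=rx+\theta x^2,\qquad g(t)=\bigl(\rho(t)-r\bigr)_+,
$$
and note that $(\Psi')^2=r^2+4\theta\Psi$.

The first lemma measures the cost. Combining (T3) with spherical harmonics is a standard route to stability estimates, see \cite{GS,Groemer}.

\begin{lemma}\label{lem_level}
Let $Q\supset rU_m$ be a convex body of volume $\kappa_m(r+y)^m$, where $y\ge0$, and let $G=h_Q-r$. Then
$$
 \Psi(y)\le\E\Psi(G)-\frac1m\E|\nabla G|^2 .
$$
\end{lemma}
\begin{proof}
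Put $Y=r+y$ and $z=v_2/v_1$. By (T3) we have $r\le z\le v_1$ and $Y^m\le v_1z^{m-1}$, so $Y\le v_1$. The inequality of arithmetic and geometric means gives
$$
 v_1z+(m-2)zY\ge(m-1)\bigl(v_1z^{m-1}Y^{m-2}\bigr)^{1/(m-1)}\ge(m-1)Y^2 .
$$
Hence $(m-1)(v_2-Y^2)\ge(m-2)z(v_1-Y)\ge(m-2)r(v_1-Y)$. Since $m\Psi(s-r)=(m-1)s^2-(m-2)rs-r^2$, we conclude that
$$
 m\E\Psi(G)-\E|\nabla G|^2-m\Psi(y)=(m-1)(v_2-Y^2)-(m-2)r(v_1-Y)\ge0.
$$
\end{proof}

The next two lemmas are proved in the Appendix.

\begin{lemma}\label{lem_chi}
For $2\le N\le3$ there is an odd, increasing, unbounded Lipschitz function $\chi:\R\to\R$, continuously differentiable on $\R\setminus\{0\}$, such that
\begin{itemize}
\item[(i)] $w+w'\le2+\chi(w-w')^2$ for all $w,w'\ge0$ with $ww'=0$ or $w^{1/N}+(w')^{1/N}\le2$;
\item[(ii)] $\displaystyle\chi'(x)^2\le\frac{N-1}{4\bigl(N+(N-2)\chi(x)^2\bigr)}$ for $x\ne0$.
\end{itemize}
\end{lemma}

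\begin{lemma}\label{lem_const}
Define $A$ by $\frac1\tau\int_0^\tau\Psi(g(t))\,dt=2r^2/A$. There is a number $N\in[2,3]$ such that
\begin{itemize}
\item[(i)] $\Psi^{1/(N-1)}$ is concave on $[0,2(1-r)]$;
\item[(ii)] $\displaystyle\frac{(N-1)(A+8\theta+4\theta\sigma)}{4\bigl(N+(N-2)\sigma\bigr)}\le\frac{3(m+1)}m$ for all $\sigma\ge0$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem_low}
If $2\le m\le6$ and $\tau\ge\frac12$, then (\ref{eq_cyl}) holds for some $c$.
\end{lemma}
\begin{proof}
Take $A$ and $N$ from Lemma~\ref{lem_const} and $\chi$ from Lemma~\ref{lem_chi}. In the first three steps $c\in\R^m$ is arbitrary, and we suppress it in the notation.

\medskip\noindent
\emph{Step 1: a weight.} For $0\le t\le1$ let
$$
 Q_t=\conv\bigl(rU_m\cup(P_t-c)\bigr),\qquad G_t=h_{Q_t}-r,\qquad\lambda_m(Q_t)=\kappa_m\bigl(r+y(t)\bigr)^m .
$$
Both $G_t(\omega)$ and $y(t)$ are non-negative and non-increasing in $t$. We have
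$$
 \lambda_d(K\setminus Z_c)\le2\kappa_m\int_0^1\bigl((r+y)^m-r^m\bigr)dt,\qquad V(r)=\int_0^1\bigl((r+g)^m-r^m\bigr)dt .
$$
The ratio $m(r+x)^{m-1}/\Psi'(x)$ is non-decreasing for $x\ge0$, because $(m-1)(r+2\theta x)\ge2\theta(r+x)$. So $(r+x)^m$ is an increasing convex function of $\Psi(x)$. As $y$ and $g$ are non-increasing, the function
$$
 \mu(t)=\mu_0\cdot\frac{(r+y(t))^m-(r+g(t))^m}{\Psi(y(t))-\Psi(g(t))}
$$
is positive and non-increasing. Here the quotient is read as the ratio of the derivatives if $y(t)=g(t)$, and the constant $\mu_0>0$ is chosen so that $\int_0^\tau\mu=1$. By the definition of $\mu$, it suffices to find $c$ with
\begin{equation}\label{eq_goal}
 \int_0^1\mu\,\Psi(y)\,dt\le W_0:=\int_0^1\mu\,\Psi(g)\,dt .
\end{equation}
Since $g$ vanishes on $[\tau,1]$, we have $W_0\le\Psi(1-r)$. Chebyshev's integral inequality for the non-increasing functions $\mu$ and $\Psi(g)$ on $[0,\tau]$ gives
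\begin{equation}\label{eq_W0}
 W_0\ge2r^2/A .
\end{equation}

\medskip\noindent
\emph{Step 2: opposite directions.} For a function $f$ on $\Sp^{m-1}$ write $\tilde f(\omega)=f(-\omega)$. Define
$$
 W(\omega)=\int_0^1\mu(t)\Psi(G_t(\omega))\,dt,\qquad u=\chi\Bigl(\frac{W-\widetilde W}{W_0}\Bigr),\qquad\phi(t)=\int_0^t\mu .
$$
The function $u$ is odd, and $\phi$ is increasing and concave with $\phi(\tau)=1$. If $G_t(\omega)>0$, then $G_t(\omega)=h_{P_t-c}(\omega)-r$. So (\ref{eq_diam}) shows that
\begin{equation}\label{eq_opp}
 G_t(\omega)+G_{t'}(-\omega)\le2g\Bigl(\frac{t+t'}2\Bigr)\le2(1-r)\quad\text{if }G_t(\omega)>0\text{ and }G_{t'}(-\omega)>0 .
\end{equation}
Let $T(\omega)=\sup\{t:G_t(\omega)>0\}$, with $\sup\emptyset=0$. Then $T+\widetilde T\le2\tau$. This follows from (\ref{eq_opp}) if both terms are positive, and from $1\le2\tau$ otherwise. By concavity,
\begin{equation}\label{eq_T}
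 \phi(T)+\phi(\widetilde T)\le2 .
\end{equation}

Fix $\omega$, and define functions on $[0,\phi(1)]$, extended by zero, through
$$
 f_0(\phi(t))=\Psi(g(t)),\qquad f_1(\phi(t))=\Psi(G_t(\omega)),\qquad f_2(\phi(t))=\Psi(G_t(-\omega)).
$$
Their integrals are $W_0$, $W(\omega)$ and $W(-\omega)$. We have $\phi^{-1}\bigl(\frac{\phi(t)+\phi(t')}2\bigr)\le\frac{t+t'}2$, and $g$ is non-increasing. Hence (\ref{eq_opp}) and Lemma~\ref{lem_const}(i) give the pointwise hypothesis of (T1). (That decreasing weights do no harm in such inequalities is known from \cite{LMNZ}.) So at each $\omega$ either $W\widetilde W=0$ or $W^{1/N}+\widetilde W^{1/N}\le2W_0^{1/N}$. Lemma~\ref{lem_chi}(i) now bounds the gain:
\begin{equation}\label{eq_gain}
 W+\widetilde W\le W_0(2+u^2).
\end{equation}

\medskip\noindent
\emph{Step 3: the gradient of $u$.} The functions $G_t$ have a common Lipschitz constant, so $W$ and $u$ are Lipschitz. For almost every $\omega$, almost all $G_t$ are differentiable at $\omega$, and dominated convergence gives
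$$
 \nabla W(\omega)=\int_0^{T(\omega)}\mu(t)\Psi'(G_t(\omega))\nabla G_t(\omega)\,dt .
$$
The values $t>T(\omega)$ do not contribute, since for them $G_t$ has a minimum at $\omega$. Put $\Gamma(\omega)=\int_0^1\mu(t)|\nabla G_t(\omega)|^2dt$. We apply the Cauchy--Schwarz inequality to the integrals for $\omega$ and $-\omega$ together. With $(\Psi')^2=r^2+4\theta\Psi$, and then (\ref{eq_W0}), (\ref{eq_T}) and (\ref{eq_gain}), this gives
\begin{align*}
 |\nabla(W-\widetilde W)|^2&\le\Bigl(r^2\bigl(\phi(T)+\phi(\widetilde T)\bigr)+4\theta(W+\widetilde W)\Bigr)(\Gamma+\widetilde\Gamma)\\
 &\le W_0\,(A+8\theta+4\theta u^2)(\Gamma+\widetilde\Gamma).
\end{align*}
On $\{u=0\}$ we have $\nabla u=0$ almost everywhere. On $\{u\ne0\}$ we use the chain rule with Lemmas~\ref{lem_chi}(ii) and~\ref{lem_const}(ii). Thus, almost everywhere,
\begin{equation}\label{eq_grad}
 W_0|\nabla u|^2\le\frac{3(m+1)}m\,(\Gamma+\widetilde\Gamma).
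\end{equation}

\medskip\noindent
\emph{Step 4: the choice of $c$.} Let $b(c)=\E[u(\omega)\omega]$. For fixed $t$ and $\omega$, the numbers $G_t(\omega)$ and $y(t)$ are continuous in $c$, and they are uniformly bounded for bounded $c$. By dominated convergence, $\mu(t)$, $W_0$, $W(\omega)$, $u(\omega)$ and $b(c)$ are continuous in $c$.

Fix $t_0\in(0,\tau]$ with $P_{t_0}\ne\emptyset$. By concavity, $\phi(t_0)\ge t_0/\tau$ and $\phi(1)\le1/\tau\le2$. Recall also that $W_0$ lies between two positive constants independent of $c$. On the hemisphere $\langle\omega,c\rangle\le0$ we have $G_t(-\omega)\le R$, so $\widetilde W\le2\Psi(R)$. Hence $u$ is bounded below there, independently of $c$. On the cap $\langle\omega,c\rangle\le-|c|/2$ we have
$$
 W\ge\frac{t_0}\tau\,\Psi\Bigl(\frac{|c|}2-R-r\Bigr)
$$
for large $|c|$, so there $u\to\infty$ uniformly as $|c|\to\infty$. Since $u(\omega)\langle\omega,c\rangle$ is even in $\omega$, it follows that $\langle b(c),c\rangle<0$ for large $|c|$. By (T5) we can fix $c$ with $b(c)=0$.

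For this $c$, we combine (\ref{eq_gain}), (T4) and (\ref{eq_grad}):
$$
 2(\E W-W_0)\le W_0\,\E u^2\le\frac{W_0}{3(m+1)}\E|\nabla u|^2\le\frac2m\E\Gamma .
$$
Applying Lemma~\ref{lem_level} to each $Q_t$ and integrating against $\mu$, we obtain
$$
 \int_0^1\mu\,\Psi(y)\,dt\le\E W-\frac1m\E\Gamma\le W_0 ,
$$
which is (\ref{eq_goal}).
\end{proof}

Lemmas~\ref{lem_plane}, \ref{lem_high} and~\ref{lem_low} together prove Theorem~\ref{thm_cyl}.

\subsection{The exact value of $l_d(n)$}\label{subsec_exact}

\begin{theorem}\label{thm_main}
Let $d,n\ge2$ and $0<a<2$. If $d\ge3$, assume that $a\ge\min\bigl\{1,\sqrt{12/(d+2)}\bigr\}$. Let $\mathcal P\subset\R^d$ be a Borel set that can be covered by $n$ sets of diameter at most $1$ and satisfies $\lambda_1(\mathcal P\cap\mathcal L)\le a$ for every line $\mathcal L$. Then
$$
 \lambda_d(\mathcal P)\le n\lambda_d\bigl(S_d(a/2)\bigr).
$$
This is best possible, and $l_d(n,a)=n\lambda_d(S_d(a/2))$.
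\end{theorem}
\begin{proof}
The covering sets may be taken closed. So $2\mathcal P$ is a disjoint union of Borel sets $\mathcal C_1,\dots,\mathcal C_n$ of diameter at most $2$. Up to a null set, $\mathcal C_i$ lies in a convex body $K_i$ of diameter at most $2$: take its closed convex hull if $\lambda_d(\mathcal C_i)>0$, and $U_d$ otherwise.

Let $i\ne j$ and $\varepsilon>0$. By Lemma~\ref{lem_common} and Theorem~\ref{thm_cyl} there is a cylinder $Z$ of radius $r$ such that both $K_i\setminus Z$ and $K_j\setminus Z$ have volume less than $2\kappa_mV(r)+\varepsilon$. Each line parallel to the axis meets $2\mathcal P$ in length at most $4\tau$, so $\lambda_d(2\mathcal P\cap Z)\le4\tau\kappa_mr^m$ by Fubini's theorem. Letting $\varepsilon\to0$ and using (\ref{eq_slice}), we get
$$
 \lambda_d(\mathcal C_i)+\lambda_d(\mathcal C_j)\le4\kappa_m\bigl(\tau r^m+V(r)\bigr)=2\cdot2^d\lambda_d\bigl(S_d(a/2)\bigr).
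$$
Averaging over all pairs, as in \cite{KM}, gives the upper bound. Lemma~\ref{lem_lower} gives the rest.
\end{proof}

The case $a=1$ is the conjecture of Kurz and Mishkin.

\begin{corollary}
$l_d(n)=n\lambda_d(S_d)$ for all $d\ge2$ and $n\ge2$.
\end{corollary}

We also obtain their upper bound for $f_d(n)$ without topological assumptions.

\begin{corollary}
Let $d,n\ge2$. A Lebesgue measurable set in $\R^d$ that avoids integral distances and can be covered by $n$ sets of diameter at most $1$ has volume at most $n\lambda_d(S_d)$.
\end{corollary}
\begin{proof}
Pass to a Borel subset of the same measure. Its intersection with a line, parametrized by arc length, maps injectively to $\R/\mathbb Z$ and so has length at most $1$. Now apply Theorem~\ref{thm_main}.
\end{proof}

\section{Conclusion}\label{sec_concl}

The value of $f_d(n)$ is already forced by the two necessary conditions (a) and (b). For each pair of components, the proof uses (b) in only one direction at a time. The nearly extremal sets for the relaxed problem can nevertheless look very different from slices, as the shells of Section~\ref{sec_shells} show.

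For a general bound $a$ on the line intersections, the problem is solved completely in the plane. For $d\ge3$ and $a<\min\{1,\sqrt{12/(d+2)}\}$ we do not know whether the lower bound of Lemma~\ref{lem_lower} is sharp. Our tools are Euclidean, and we have not treated the other norms considered in \cite{KM2}.

\appendix
\section{Appendix}

We supply the two computations postponed in Subsection~\ref{subsec_low}.

\subsection{Proof of Lemma~\ref{lem_chi}}

Define an even function $\sigma$ on $\R$ as follows. On $[0,2^N]$ it is given parametrically by
$$
 x=(1+\varepsilon)^N-(1-\varepsilon)^N,\qquad\sigma=(1+\varepsilon)^N+(1-\varepsilon)^N-2\qquad(0\le\varepsilon\le1),
$$
and for $x\ge2^N$ we put $\sigma(x)=x-2$. The two pieces have the same value and the same slope $1$ at $2^N$. Let $\chi(x)=\operatorname{sgn}(x)\sqrt{\sigma(x)}$. This function is odd, increasing, unbounded and continuous, and it is continuously differentiable away from $0$.

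We always have $2+\sigma(x)\ge|x|$, which gives (i) if $ww'=0$. In the other case, increase $w$ and $w'$ by the same amount until $w^{1/N}+(w')^{1/N}=2$. Their difference is unchanged, and now their sum equals $2+\sigma(w-w')$.

For (ii), let a dot denote $d/d\varepsilon$ and put $k=N-1\in[1,2]$. The function $\dot\sigma=N((1+\varepsilon)^k-(1-\varepsilon)^k)$ is concave on $[0,1]$, and at $0$ it has value $0$ and slope $2Nk$. Hence
$$
 \dot\sigma\le2Nk\varepsilon,\qquad\tfrac12\varepsilon\dot\sigma\le\sigma\le Nk\varepsilon^2,\qquad\dot\sigma^2\le4Nk\sigma .
$$
The function $\dot x=N((1+\varepsilon)^k+(1-\varepsilon)^k)$ has second derivative at least $2Nk(k-1)$, so $\dot x\ge2N(1+\frac12k(k-1)\varepsilon^2)$. Thus
$$
 \dot x^2\ge4N^2\bigl(1+k(k-1)\varepsilon^2\bigr)\ge4N\bigl(N+(N-2)\sigma\bigr).
$$
It follows that for $0<x\le2^N$
$$
 \sigma'(x)^2\le\frac{(N-1)\sigma}{N+(N-2)\sigma}.
$$
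For $x\ge2^N$ the left side is constant and the right side increases, so the inequality persists. As $(\chi')^2=(\sigma')^2/(4\sigma)$, this proves (ii). In particular $\chi$ is Lipschitz.\hfill$\Box$

\subsection{Proof of Lemma~\ref{lem_const}}

Put $s=\frac1r-1$ and $s_0=\frac2{\sqrt3}-1$. Since $\tau\ge\frac12$, the ratio $q=s_0/s$ lies in $(0,1]$. We choose
$$
 \xi=\Bigl(1+\frac{10}3s\Bigr)^{-1},\qquad N=1+\frac2{1+\xi^2}.
$$
From $1+\frac{10}3s_0=1.5156\ldots\in\bigl(\frac32,\sqrt{7/3}\bigr)$ and $q/\xi\le1+\frac{10}3s_0\le1/\xi$ we get
\begin{equation}\label{eq_xi}
 \frac37q^2\le\xi^2\le\frac49 .
\end{equation}

(i) Let $p=\frac1{N-1}=\frac{1+\xi^2}2$. The function $\Psi^p$ is concave where $\Psi\Psi''\le(1-p)(\Psi')^2$. Since $\Psi\Psi''=\frac12((\Psi')^2-r^2)$, this condition reads $\Psi'\le r/\xi$. It holds on $[0,2(1-r)]$, because there $\Psi'\le r(1+4\theta s)$ and $\theta\le\frac56$.

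(ii) Let $\Lambda=3(m+1)/m\ge\frac72$. Comparing the coefficients of $\sigma$ and the constant terms, we see that it suffices to show
\begin{equation}\label{eq_two}
 \theta\le\Lambda\,\frac{1-\xi^2}2\qquad\text{and}\qquad\frac{A+8\theta}{2\Lambda}\le3+\xi^2 .
\end{equation}
The first inequality follows from (\ref{eq_xi}), as $\frac56<\frac72\cdot\frac5{18}$.

For the second, note that for $0\le x\le1$
$$
 \frac{g(\tau x)}r=\sqrt{(1+s)^2(1-x^2)+x^2}-1 .
$$
This expression is convex in $s$ and vanishes at $s=0$. So it is at least $\gamma(x)/q$, where $\gamma(x)=\sqrt{(4-x^2)/3}-1$ is its value at $s_0$. Therefore
$$
 \frac2A=\frac1{r^2}\int_0^1\Psi(g(\tau x))\,dx\ge\frac1q\int_0^1(\gamma+\theta\gamma^2)\,dx .
$$
Direct integration gives $\int_0^1(\gamma+\frac12\gamma^2)=\frac19$ and $\int_0^1\gamma=\frac\pi{3\sqrt3}-\frac12$. Hence
$$
 \int_0^1\Bigl(\gamma+\frac56\gamma^2\Bigr)dx=\frac{14-2\sqrt3\,\pi}{27}=0.11545\ldots>\frac3{26}=0.11538\ldots
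$$
If $m=6$, then $\theta=\frac56$, $2\Lambda=7$ and $A\le\frac{52}3q$, so
$$
 \frac{A+8\theta}{2\Lambda}\le\frac{52q+20}{21}.
$$
If $m\le5$, then $\frac12\le\theta\le\frac45$, $2\Lambda\ge\frac{36}5$ and $A\le18q$. The left side is then at most $\frac52q+\frac89$, which is again at most $\frac{52q+20}{21}$ for $q\le1$. Finally, by (\ref{eq_xi}),
$$
 3+\xi^2-\frac{52q+20}{21}\ge\frac{9q^2-52q+43}{21}=\frac{(1-q)(43-9q)}{21}\ge0 .
$$
This proves (\ref{eq_two}).\hfill$\Box$

\end{document}
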